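\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\numberwithin{equation}{section}
\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\em Proof:} }{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf The four exotic hyperbolizations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}

\noindent
Sun, Wang and Williams attached automorphic products of singular weight to the affine algebras $A_{1,16}$, $A_{1,8}^2$, $A_{1,4}^4$ and $A_{2,9}$ and left open whether they have a BRST realization. We show that each of these products is the superdenominator of a generalized Kac-Moody superalgebra formed by the physical states of a superstring. The internal part of the string is the subalgebra of 24 free fermions fixed by a permutation group of order 8, 4, 2 or 3. The first of the four products is the theta constant $\Delta_{1/2}$ of Gritsenko and Nikulin.

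\section{Introduction}

A generalized Kac-Moody superalgebra whose superdenominator is an automorphic product of singular weight is expected to arise from a string. The model for this in the super case is Scheithauer's fake monster superalgebra \cite{S}. Sun, Wang and Williams \cite{SWW1} proved that exactly 81 affine Lie algebras extend to algebras of this kind with a reflective product on a lattice $2U\oplus L$. They call the extensions hyperbolizations. Of these, 69 belong to holomorphic vertex operator algebras of central charge 24 and 8 belong to the $N=1$ structures on 24 free fermions. In these 77 cases BRST constructions are known, partly under technical assumptions (see \cite{HPPV} and the introduction of \cite{SWW1}). For the remaining four, which are related to exceptional modular invariants, the problem of finding such a construction is described in \cite{SWW1} as ``completely open''. The later classification \cite{SWW2} again describes these four by modular invariants, and we know of no construction since. In this paper we solve the problem.

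The starting point is that the four exotic algebras and the eight algebras of the free fermions are together exactly the semisimple Lie algebras $\g$ whose dimension divides 24. Put $N=24/\dim\g$. Then $N$ copies of $\g$ define a supercurrent on 24 free fermions, and a group $\Gamma$ of order $N$ permutes the copies. The exotic cases are
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{affine algebra} & A_{1,16} & A_{1,8}^2 & A_{1,4}^4 & A_{2,9}\\ \hline
\g^N & A_1^8 & A_1^8 & A_1^8 & A_2^3\\
\Gamma & \Z_2^3 & \Z_2^2 & \Z_2 & \Z_3
\end{array} \]
We take the subalgebra fixed by $\Gamma$, without adding twisted sectors, as the internal part of a chiral superstring. Its BRST cohomology in the two canonical pictures is a Lie superalgebra. One would expect the orbifold to destroy the automorphic form, because the root multiplicities become averages of traces over $\Gamma$. However every nontrivial element of $\Gamma$ has the same trace on the bosonic and on the fermionic states. For involutions both traces vanish, and for order 3 their equality comes from triality. So the supermultiplicities are the coefficients of a single Jacobi form divided by $N$, and this turns out to be the input of the exotic product.

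The method of turning the cohomology of the two pictures into one Lie superalgebra is that of \cite{S}. It uses the picture changing operator of \cite{FMS}, its inverse from \cite{BZ} and the bracket of \cite{LZ2}. Harrison, Paquette and Volpato applied it to the Conway module \cite{HPV}, and with Persson to the free fermions \cite{HPPV}. Our case $N=1$ is their theorem. The filtration by which we compute the cohomology goes back to \cite{KO} (cf. \cite{FK}, \cite{LZ1}). Recognizing generalized Kac-Moody algebras, and in particular fixed point subalgebras, by a contravariant form is due to Borcherds \cite{B}. We give these arguments in the form we need, so that the result rests on no assumption about the cohomology. What is new is the choice of the four backgrounds, the cancellation of the traces and the resulting realization of the exotic products.

The paper is arranged as follows. In section 2 we study the fixed point subalgebras of the free fermions and determine their characters. In section 3 we prove a characterization of generalized Kac-Moody superalgebras. In section 4 we set up the vertex algebra of the string and its symmetries. In section 5 we construct the Lie superalgebra of physical states, compute its root spaces and prove the main theorems.

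\section{Vertex algebras}

In this section we describe the internal part of the string and identify its character with the Jacobi form of \cite{SWW1}.

\subsection{Notations}

We write $a(z)=\sum a_nz^{-n-1}$ for the field of a state $a$, $|a|$ for its parity and $D$ for the translation operator. If $a$ has weight $h$ we also put $a[r]=a_{r+h-1}$. For integral $h$ let
\begin{equation}\label{adj}
a_n^*=(-1)^h\sum_{m\geq 0}\Big(\frac{L_1^m}{m!}a\Big)_{2h-n-m-2}\, .
\end{equation}
A bilinear form is invariant if $(a_nu,v)=(-1)^{|a||u|}(u,a_n^*v)$. The symbol $\sim$ denotes equality up to a nonzero factor that depends only on the parities of the elements involved.

\subsection{Free fermions}

The facts in this paragraph are standard (cf. \cite{GO} and \cite{HPPV}, section 2). Let $\fa$ be a complex semisimple Lie algebra of dimension 24 with the form $(x,y)=\frac12\tr(\ad x\ad y)$. Let $\fa_\R$ be $i$ times a compact real form and $x\mapsto\bar x$ the conjugation fixing $\fa_\R$. Choose an orthonormal basis $t^a$ of $\fa_\R$ and write $[t^a,t^b]=i\sum f_{abc}t^c$ with real $f_{abc}$. Let $F$ be the vertex superalgebra generated by fermions $\psi^x$, $x\in\fa$, with $\psi^x_0\psi^y=(x,y)$, and put $\psi^a=\psi^{t^a}$. Then
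\[ \tau^F=-\frac i6\sum f_{abc}\,\psi^a_{-1}\psi^b_{-1}\psi^c \]
is a supercurrent of central charge 12. The currents $J^x=\tau^F_0\psi^x$ satisfy $J^x_0\psi^y=\psi^{[x,y]}$ and $J^x_1J^y=(x,y)$. The Ramond module is $R=R^+\oplus R^-$, and its lowest weight is $\frac32$. Both $F$ and $R$ have positive definite Hermitian forms for which $\psi^x[r]^\dagger=\psi^{\bar x}[-r]$ and $\tau^F[r]^\dagger=\tau^F[-r]$. The currents $\psi^a_{-1}\psi^b$ generate the affine algebra of $so(24)$, which acts irreducibly on $F^{odd}$, $R^+$ and $R^-$. The real span of their zero modes integrates to an action of the compact group $Spin(24)$.

\begin{lem}\label{bound}
Let $\ft\subset\fa_\R$ be an abelian subspace and $\mu\in\ft$. Suppose that $v\neq0$ satisfies $L_0v=hv$ and $J^x_0v=(x,\mu)v$ for all $x\in\ft$. Then $\mu^2\leq 2h$ if $v\in F$ and $\mu^2\leq 2h-1$ if $v\in R$.
\end{lem}
\begin{pf}
Put $r=\frac12$ for $F$ and $r=0$ for $R$. We may assume that $\|v\|=1$. Let $x\in\ft$ be a unit vector with $(x,\mu)=|\mu|$. We have
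\[ \{\tau^F[r],\psi^x[-r]\}=J^x_0,\quad \{\psi^x[r],\psi^x[-r]\}=1,\quad \{\tau^F[r],\tau^F[-r]\}=2L_0+4r^2-1 . \]
The first relation expresses $|\mu|$ as the inner product of the pairs $(\tau^F[-r]v,\tau^F[r]v)$ and $(\psi^x[-r]v,\psi^x[r]v)$. By the other two these pairs have squared lengths $2h+4r^2-1$ and $1$. Now apply the Cauchy-Schwarz inequality.
\end{pf}

Let $s\in Spin(24)$ be the exponential of an element with eigenvalues $\pm2\pi iu_j$, $1\leq j\leq12$, on $\fa$. Suppose that $s$ fixes a nonzero vector of $\fa$. Then $\prod\vartheta_1(u_j)=0$, so that $s$ has the same graded trace on $R^+$ and $R^-$. In terms of the Jacobi theta functions we get
\begin{equation}\label{trace}
\begin{split}
\varphi(s)&:=\tr_{F^{odd}}\,s\,q^{L_0-1/2}-\tr_{R^\pm}\,s\,q^{L_0-1/2}\\
&\phantom{:}=\frac1{2\eta(q)^{12}}\Big(\prod_j\vartheta_3(u_j)-\prod_j\vartheta_4(u_j)-\prod_j\vartheta_2(u_j)\Big).
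\end{split}
\end{equation}

\subsection{Permutation orbifolds}\label{orb}

From now on $\g$ is a semisimple Lie algebra of dimension $24/N$ with $N$ an integer. Then either $N=1$, which gives eight algebras, or $\g$ is $A_1$, $A_1^2$, $A_1^4$ or $A_2$ with $N=8,4,2$ or $3$. Let $\Gamma$ be the elementary abelian group of order $N$. It acts on $\fa=\g^N$ by permuting the factors simply transitively. We take the same real form in each factor and identify $\g$ with the diagonal. The currents $J^x$, $x\in\g$, then generate the affine algebra of $\g$ at $N$ times the dual Coxeter number of each simple factor. For $N>1$ these are the four exotic affine algebras.

\begin{lem}
The group $\Gamma$ lifts isomorphically to $Spin(24)$.
\end{lem}
\begin{pf}
This is clear for odd $N$. For even $N$ diagonalize $\Gamma$ in an orthonormal basis of $\fa_\R$. Each character occurs $24/N$ times. Hence a nontrivial element changes the signs of 12 basis vectors, and two distinct nontrivial elements have 6 of these in common. The corresponding products in the Clifford algebra have square 1 and commute. So the preimage of $\Gamma$ is an elementary abelian 2-group and splits.
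\end{pf}

We fix a lift. The fixed point algebra $F^\Gamma$ contains $\tau^F$, its subspace of weight $\frac12$ is $\g$, and $R^\Gamma$ is a Ramond module for it. Let $\ft\subset\fa_\R$ be the real span of the coroots of $\g$, identified with its dual by $(\,,\,)$. Let $L\subset\ft$ be the lattice of coweights of even norm and $\rho_\g$ the Weyl vector of $\g$. A coweight $x$ has norm $N\sum_{\al>0}(\al,x)^2\equiv2N(\rho_\g,x)$ mod 2. Therefore the dual lattice $L'$ is generated by the roots and $N\rho_\g$, and it contains all $\ft$-weights of $F$ and $R$.

\begin{prop}\label{cancel}
Let $z\in\ft$ and $t=\exp(2\pi iJ^z_0)$. Then $\varphi(gt)=0$ for all $g\neq1$ in $\Gamma$.
\end{prop}
\begin{pf}
The element $gt$ fixes $\ft$, so (\ref{trace}) applies. If $g$ has order 2, its two eigenspaces on $\fa$ are isomorphic $\ft$-modules. So the eigenvalues of $gt$ are permuted by multiplication by $-1$. Since $\vartheta_3(u+\frac12)=\vartheta_4(u)$, the first two products in (\ref{trace}) are equal. The third vanishes because $-1$ is an eigenvalue.

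Now let $g$ have order 3, so that $\g=A_2$. The weights of $\g$ take the values $\pm z_j$ on $z$, where $(z_1,\ldots,z_4)=(0,a,b,a+b)$. For $gt$ we can take as the $u$'s the numbers $z_j+2k/3$ with $k=-1,0,1$. Indeed the numbers $2k/3$ define a lift of the permutation of order 3, and there is only one such lift. The product formulas for the theta functions give
\[ \prod_{k=-1}^1\frac{\vartheta_i(q,u+2k/3)}{\eta(q)}=\frac{\vartheta_i(q^3,3u)}{\eta(q^3)},\qquad i=2,3,4 . \]
Hence $\eta(q^3)^4\varphi(gt)$ is the difference of the theta functions of the vector class and of a spinor class of $D_4$, evaluated at $q^3$ and $3(0,a,b,a+b)$. The two spinor classes give the same value since $z_1=0$. The reflection in $\frac12(1,1,1,-1)$ preserves $D_4$, fixes $(0,a,b,a+b)$ and maps the vector class onto a spinor class. So the difference is zero.
\end{pf}

We use the following result (\cite{SWW1}, Theorems 1.1--1.3 and the description of the construction following them). For each of the twelve algebras $\g$ there is a weak Jacobi form
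\[ \varphi_\g=\sum_{n\geq0,\ \mu\in L'}f(n,\mu)q^n\zeta^\mu \]
of weight 0 and index $L$, whose $q^0$-term is the character of the adjoint representation, and whose Borcherds lift $\Psi_\g$ is a holomorphic reflective product of singular weight on $2U\oplus L$. For $N=1$ the form $\varphi_\g$ is the function $\varphi(t)$ of (\ref{trace}). For $N>1$ the $\Psi_\g$ are the exotic products.

Let $f_0(n,\mu)$ and $f_1(n,\mu)$ be the dimensions of the subspaces of $(F^{odd})^\Gamma$ and $(R^\pm)^\Gamma$ with $L_0=n+\frac12$ and $\ft$-weight $\mu$.

\begin{thm}\label{char}
We have $f_0(n,\mu)-f_1(n,\mu)=f(n,\mu)$ for all $n$ and $\mu$.
\end{thm}
\begin{pf}
We may assume $N>1$. The generating function of the left hand side is $\frac1N\sum_g\varphi(gt)$. By Proposition \ref{cancel} this is $\frac1N$ times the restriction of $\varphi_\fa$ to the diagonal. The lattice $L$ lies in the corresponding lattice of $\fa$. So the generating function is a weak Jacobi form of weight 0 and index $L$, and its $q^0$-term is the character of $\g$. Its difference with $\varphi_\g$ is therefore $\eta^{24}\omega$, where $\omega$ is a weak Jacobi form of weight $-12$ and index $L$.

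Suppose $\omega\neq0$. Write $z=\sum z_jv_j$ with $v_j$ the fundamental coweights, which form a basis of $L$. As a function of $z_j$ a nonzero Jacobi form has $v_j^2$ zeros in a period parallelogram. Take the leading Taylor coefficient at $z_1=0$, of order $a_1$ say. It is a weak Jacobi form of weight $a_1-12$ in the other variables. Repeating this we arrive at a nonzero holomorphic modular form of weight $\sum a_j-12$, where $a_j\leq v_j^2$.

If $\g$ is a power of $A_1$ then $v_j^2=N$ and the rank is $8/N$. So the weight is negative, which is impossible. If $\g=A_2$ then $v_1^2=v_2^2=6$ and $(v_1,v_2)=3$, so we must have $a_1=6$. Then for generic $z_2$ all zeros in $z_1$ are at the periods. But the elliptic transformation law shows that their sum is $-3z_2$ modulo periods. This is again a contradiction.
\end{pf}

\section{Generalized Kac-Moody superalgebras}

Here we give a criterion for a Lie superalgebra to be a generalized Kac-Moody superalgebra. It is a variant of Borcherds' criterion \cite{B} in which the signs of the contravariant form play no role.

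\subsection{Definitions and properties}

Let $H_\R$ be a real vector space with a nondegenerate symmetric form and $H$ its complexification. Let $(\al_i)$ be a countable family of nonzero vectors in $H_\R$, each index being even or odd. Put $a_{ij}=(\al_i,\al_j)$. We assume that $a_{ij}\leq0$ for $i\neq j$. If $a_{ii}>0$ we also assume that $i$ is even and that $2a_{ij}/a_{ii}\in\Z$ for all $j$. The generalized Kac-Moody superalgebra with simple roots $\al_i$ is generated by the even abelian algebra $H$ and elements $e_i,f_i$ with the parity of $i$, subject to
\[ \renewcommand{\arraystretch}{1.3}\begin{array}{l}
[h,e_i]=(h,\al_i)e_i,\quad [h,f_i]=-(h,\al_i)f_i,\quad [e_i,f_j]=\delta_{ij}\al_i,\\
(\ad e_i)^{1-2a_{ij}/a_{ii}}e_j=(\ad f_i)^{1-2a_{ij}/a_{ii}}f_j=0\quad\text{if }a_{ii}>0,\ i\neq j,\\
{[e_i,e_j]}=[f_i,f_j]=0\quad\text{if }a_{ij}=0 .
\end{array} \]
We need the theorem of Gabber-Kac type that every nonzero ideal of this algebra meets $H$ (\cite{R}, chapter 2; cf. \cite{S}, section 3.1). Roots of positive norm are called real. The supermultiplicity of a root is the dimension of the even part of its root space minus that of the odd part. The superdenominator is $e^\rho\prod_{\al>0}(1-e^{-\al})^{\mathrm{smult}\,\al}$, where $\rho$ is a Weyl vector for the real simple roots.

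\subsection{A characterization theorem}

\begin{thm}\label{crit}
Let $\Lambda$ be a lattice in a Lorentzian space $H_\R$ and $G=\bigoplus_{\al\in\Lambda}G(\al)$ a complex Lie superalgebra with the following properties.
\begin{enumerate}
\item $G(0)=H$ is even, $\dim G(\al)<\infty$ and $[h,x]=(h,\al)x$ for $h\in H$, $x\in G(\al)$.
\item The norms of the roots are bounded above, and $G(\al)$ is even if $\al^2>0$.
\item There is an even bilinear form $\la\,,\,\ra$ which extends the form of $H$ and pairs $G(\al)$ nondegenerately with $G(-\al)$. For homogeneous elements it satisfies $\la x,y\ra\sim\la y,x\ra$ and $\la[x,y],z\ra\sim\la x,[y,z]\ra$.
\item There is an even antilinear automorphism $\theta$ with $\theta G(\al)=G(-\al)$, such that $\la\theta x,x\ra\neq0$ for all nonzero homogeneous $x\in G(\al)$ with $\al\neq0$.
\end{enumerate}
Let $h_0$ be a vector of negative norm which is orthogonal to no root. Then $G$ is a generalized Kac-Moody superalgebra whose positive roots are those with $(h_0,\al)>0$.
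\end{thm}
\begin{pf}
Let $\fn^\pm$ be the sums of the positive and of the negative root spaces. By 2 there are only finitely many roots with $|(h_0,\al)|$ below a given bound. Pairing with $H$ shows that
\begin{equation}\label{xy}
[x,y]\sim\la x,y\ra\al\qquad\text{for }x\in G(\al),\ y\in G(-\al).
\end{equation}
For $\al>0$ put $B(\pm\al)=[\fn^\pm,\fn^\pm]\cap G(\pm\al)$. Since $\theta B(\al)=B(-\al)$, property 4 shows that these two spaces are paired nondegenerately. Hence $G(\pm\al)=E(\pm\al)\oplus B(\pm\al)$, where $E(\pm\al)$ is the annihilator of $B(\mp\al)$, and $E(\al)$ is dual to $E(-\al)$. Choose dual homogeneous bases $e_i$ and $f_i$ of these spaces, of degrees $\pm\al_i$, and rescale the $f_i$ so that $[e_i,f_i]=\al_i$. They generate $\fn^+$ and $\fn^-$.

If $i\neq j$ and $\al_i=\al_j$ then $[e_i,f_j]=0$ by (\ref{xy}). If $\al_i-\al_j$ is a positive root and $z\in G(\al_j-\al_i)$ then $\la[e_i,f_j],z\ra\sim\la e_i,[f_j,z]\ra=0$. The case of a negative root is symmetric. Hence $[e_i,f_j]=\delta_{ij}\al_i$.

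Let $a_{ii}>0$. By 2 the elements $e_i,f_i$ are even and act locally nilpotently. For $j\neq i$ the elements $e_j$ and $f_j$ are therefore lowest and highest weight vectors of finite dimensional $sl_2$-modules. This gives $2a_{ij}/a_{ii}\in\Z_{\leq0}$ and the Serre relations. If $a_{ii},a_{jj}\leq0$ then $\al_i$ and $\al_j$ lie in the same closed half of the light cone, so that $a_{ij}\leq0$.

Let $a_{ij}=0$, where $i=j$ is allowed. Then $x=[e_i,e_j]$ commutes with all $f_k$. By 3 it is orthogonal to $[\fn^-,\fn^-]=\sum[f_k,\fn^-]$, and by (\ref{xy}) it is orthogonal to the $f_k$. Hence $x=0$. In the same way $[f_i,f_j]=0$.

We obtain a surjection onto $G$ from the generalized Kac-Moody superalgebra with simple roots $\al_i$. Its kernel does not meet $H$ and so is zero.
\end{pf}

\section{The vertex algebra of the superstring}

In this section we add two light cone directions and the ghosts to the free fermions. Then we construct the two symmetries that are needed later.

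\subsection{The construction of the vertex algebra}

Let $II_{1,1}$ be the lattice of pairs $k=(m,n)$ with $k^2=-2mn$, and $\fp=II_{1,1}\otimes\C$. The matter sector is the tensor product of the vertex algebra of $II_{1,1}$, free fermions $\psi^x$ for $x\in\fp$, and $F$. For $x\in\fp$ put $J^x=x(-1)$. Choose real isotropic vectors $x_\pm\in\fp$ with $(x_+,x_-)=1$ and write $J^\pm,\psi^\pm$ for their fields. Then
\[ \tau^M=J^+_{-1}\psi^-+J^-_{-1}\psi^++\tau^F \]
is a supercurrent of central charge 15 with Virasoro element $\omega^M$. For all $x\in\fp\oplus\fa$ we have $\tau^M(z)\psi^x=J^xz^{-1}+\ldots\,$.

The ghosts are described by orthogonal vectors $\phi,\chi,\sigma$ of norms $-1,1,1$. We have $c=e^\sigma$, $b=e^{-\sigma}$, $\xi=e^\chi$, $\eta=e^{-\chi}$ and, up to signs, $\beta=(D\xi)_{-1}e^{-\phi}$ and $\gamma=\eta_{-1}e^\phi$. The states $e^{p\phi}$ and $c$ have weights $-\frac12p(p+2)$ and $-1$. The state $e^{p\phi+j\chi+l\sigma}$ has ghost number $l-j$ and picture $p+j$.

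We bosonize the 26 fermions by the lattice $\Z^{13}$, with $\psi^\pm$ belonging to the last coordinate, and put $\Z^{13,1}=\Z^{13}\oplus\Z\phi$. Let $E_{13,1}$ be the integral lattice generated by $(\frac12,\ldots,\frac12)$ and the vectors of $\Z^{13,1}$ with even coordinate sum. The GSO-projected Fock space is the vertex superalgebra $V$ of
\[ II_{1,1}\oplus E_{13,1}\oplus\Z\chi\oplus\Z\sigma . \]
This is the construction of \cite{S}, section 4.1, with $D_5$ replaced by $D_{13}$. The sign conventions given there apply unchanged because $13\equiv5$ mod 8. The degree in $II_{1,1}$ is called the momentum. The small algebra is $V_S=\ker\eta_0$. The BRST operator $Q$ is the zero mode of
\[ j=c_{-1}(\omega^M+\tfrac12\omega^{Gh})+\gamma_{-1}(\tau^M+\tfrac12\tau^{Gh})\in V_S, \]
where $\omega^{Gh}$ and $\tau^{Gh}$ are the Virasoro element and the supercurrent of the ghosts.

The following facts are standard (\cite{FMS} and \cite{S}, sections 4.2 and 5.1). They use of $\tau^M$ only that it is a supercurrent of central charge 15.

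\begin{prop}\label{std}
\begin{enumerate}
\item $Q^2=0$ and $\{Q,b_{n+1}\}=L_n$, where the $L_n$ belong to $\omega^M+\omega^{Gh}$. The operator $Q$ raises the ghost number by one and preserves the picture. Up to terms containing only ghosts it is $\sum c[-m]L^M_m+\sum\gamma[-r]\tau^M[r]$.
\item If $w$ is a primary state of weight 1 in which $b$ and $c$ do not occur, then $Qw=D(c_{-1}w)+(\gamma_{-1}\tau^M)_0w-(\gamma_{-1}\gamma_{-1}b)_0w$.
\item $V_S$ has a nondegenerate supersymmetric invariant bilinear form. It pairs states of equal weight whose momenta, pictures and ghost numbers add up to $0$, $-2$ and $3$. We have $Q^*=-Q$, $b_1^*=b_1$ and $c_{-2}^*=-c_{-2}$.
\item The subspace of $V_S$ of picture $p$ is the GSO projection of the tensor product of the matter sector, the $b,c$ Fock space and the $\beta,\gamma$ Fock space generated by $e^{p\phi}$. The matter sector is Neveu-Schwarz for integral $p$ and Ramond otherwise.
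\end{enumerate}
\end{prop}

\subsection{The symmetries of the superstring}

The group $Spin(24)$ acts on $V$ by exponentials of zero modes of primary currents. It preserves $V_S$ and the bilinear form. The subgroup $\Gamma$ also fixes $\tau^M$ and so commutes with $Q$. The algebra $V^\Gamma$ is the Fock space of the string with internal part $F^\Gamma$ and Ramond module $R^\Gamma$.

We extend the conjugation of $\fa$ to $\fp\oplus\fa$ so that it fixes $II_{1,1}$.

\begin{prop}\label{theta}
There is an antilinear automorphism $\theta$ of $V$ which fixes $j,b,c,\xi,\eta$ and satisfies
\[ \theta J^x=-J^{\bar x},\quad \theta(\psi^x_{-1}\psi^y)=\psi^{\bar x}_{-1}\psi^{\bar y},\quad \theta(\psi^x_{-1}e^{-\phi})=-\psi^{\bar x}_{-1}e^{-\phi} \]
for $x,y\in\fp\oplus\fa$. It preserves the picture and the ghost number and commutes with $\Gamma$.
\end{prop}
\begin{pf}
We first define $\theta$ on the tensor factors of the unprojected Neveu-Schwarz sector. On the vertex algebra of $II_{1,1}$ we compose complex conjugation with a lift of $-1$. On the other factors we take the antilinear automorphisms given by $\psi^x\mapsto\psi^{\bar x}$, by $e^{\pm\phi}\mapsto-e^{\pm\phi}$ and by the identity on $b,c,\xi,\eta$. Then $\theta$ fixes the Virasoro elements and changes the signs of $\tau^M$, $\tau^{Gh}$, $\beta$ and $\gamma$. So it fixes $j$, and the three formulas hold.

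This map covers the isometry which is $-1$ on $II_{1,1}$ and on the first 12 coordinates of $\Z^{13,1}$ and is $+1$ on the remaining directions. Since 12 is even, the isometry preserves $E_{13,1}$. So it is covered by some antilinear automorphism of $V$. On the Neveu-Schwarz part of $V$ the two maps differ by a character of a sublattice of index 2. Extending this character to the whole lattice extends $\theta$ to $V$. Finally $\theta$ fixes the currents $\psi^a_{-1}\psi^b$ and therefore commutes with $Spin(24)$.
\end{pf}

\section{The Lie algebra of physical states}

We now define the Lie superalgebra of physical states and verify the conditions of Theorem \ref{crit}. The main results are in section \ref{main}.

\subsection{The Lie bracket}

Let $A$ be the subspace of $V_S$ of weight zero and $C=A\cap\ker b_1$. Both are complexes under $Q$. The map $b_1:A\to C$ anticommutes with $Q$, so it sends $QA$ into $QC$. Let $\cH$ be the cohomology of $C$. We write $C(k)_{p,n}$ and $\cH(k)_{p,n}$ for the parts of momentum $k$, picture $p$ and ghost number $n$.

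The picture changing operator is $X=(Q\xi)_{-1}=\{Q,\xi_{-1}\}$. It raises the picture by one and commutes with $Q$, $L_0$ and $b_1$. It preserves $V_S$ because $\eta_0Q\xi=-Q\eta_0\xi=0$. The state $Q\xi$ has weight 0 and is killed by $L_1$, so $X^*=X$. We put $u\cdot v=u_{-1}v$.

\begin{lem}\label{prod}
Let $u,v,w\in A$ be closed. Then modulo $QA$
\[ u\cdot v\equiv(-1)^{|u||v|}v\cdot u,\qquad X(u\cdot v)\equiv u\cdot Xv\equiv Xu\cdot v . \]
Moreover $(u\cdot v,w)$ changes at most by a sign when $u,v,w$ are permuted.
\end{lem}
\begin{pf}
By skew symmetry the two sides of the first formula differ by $Dy$ for a closed $y$, and $Dy=Qb_0y$. Next $X(u\cdot v)-u\cdot Xv=Qy$ with $y=[\xi_{-1},u_{-1}]v$. This state is killed by $\eta_0$ because $\{\eta_0,\xi_{-1}\}$ is a scalar, so it lies in $A$. The remaining congruence follows from these two. For $m\geq1$ the state $L_1^mu=Qb_2L_1^{m-1}u$ is exact. By (\ref{adj}) we get $u_{-1}^*w\equiv u\cdot w$, and hence $(u\cdot v,w)\sim(v,u\cdot w)\sim(u\cdot w,v)$.
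\end{pf}

For $u,v\in C$ define $\{u,v\}=d_uv$ with $d_u=(-1)^{|u|}(b_0u)_0$. The commutator formula gives
\begin{equation}\label{br}
\{u,v\}=(-1)^{|u|}b_1(u\cdot v).
\end{equation}
So the bracket descends to $\cH$. By Lemma \ref{prod} it satisfies there
\[ \{u,v\}=-(-1)^{(|u|+1)(|v|+1)}\{v,u\},\qquad X\{u,v\}=\{Xu,v\}=\{u,Xv\}. \]
Since zero modes are derivations and $b_0^2=0$, we also have $[d_u,d_v]=d_{\{u,v\}}$. Hence $\cH$ is a Lie superalgebra for the parity $|u|+1$.

Following \cite{S} we put
\[ \tilde G_0=\bigoplus_k\cH(k)_{-1,1},\qquad \tilde G_1=\bigoplus_k\cH(k)_{-\frac12,1}. \]
These spaces are even and odd for the new parity. We define $[u,v]=\{u,v\}$ if $u$ and $v$ are both odd, and $[u,v]=X\{u,v\}$ otherwise. The three terms of the Jacobi identity then contain the same power of $X$, so $\tilde G=\tilde G_0\oplus\tilde G_1$ is a Lie superalgebra. The maps $g\in\Gamma$ and $\theta$ induce automorphisms of $\tilde G$.

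For $u,v\in C$ put $(u,v)_C=(c_{-2}u,v)$. Since $\{b_1,c_{-2}\}=1$, the space $A$ is the direct sum of the isotropic subspaces $C$ and $c_{-2}C$. So $(\,,\,)_C$ pairs $C(k)_{p,n}$ nondegenerately with $C(-k)_{-2-p,2-n}$, and it is symmetric up to sign. For $a\in A$ and $v\in C$ we have
\begin{equation}\label{b1}
(b_1a,v)_C=(a-b_1c_{-2}a,v)=(a,v).
\end{equation}
Taking $a=Qc_{-2}u$ and $a=Xc_{-2}u$ shows that $Q$ and $X$ are self-adjoint up to sign for $(\,,\,)_C$. For $p=-1,-\frac12,-\frac32$ the spaces $C(k)_{p,n}$ are finite dimensional by Proposition \ref{std}. So in these pictures the induced pairing on $\cH$ is nondegenerate.

\subsection{The cohomology spaces}

We begin with momentum zero. For $x\in\fp\oplus\fa$ let $P^x=\pm c_{-1}\psi^x_{-1}e^{-\phi}$, with a sign independent of $x$ that is fixed by the next proposition.

\begin{prop}\label{zero}
The map $x\mapsto P^x$ is an isomorphism of $\fp\oplus\fa$ onto $\cH(0)_{-1,1}$. The sign can be chosen so that $\{XP^x,v\}=J^x_0v$ for all $v\in\cH$. The spaces $\cH(0)_{p,n}$ vanish for $p=-\frac12$ and $p=-\frac32$.
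\end{prop}
\begin{pf}
At momentum 0 and picture $-1$ the complex $C$ is spanned by the states obtained from $c_{-1}e^{-\phi}$ by applying $\beta[-\frac12]$, $\psi^x[-\frac12]$ or $\gamma[-\frac12]$. They have ghost numbers 0, 1 and 2. The differential vanishes because $\tau^M[-\frac12]1=0$ and $\tau^M[\frac12]\psi^x=0$. In the pictures $-\frac12$ and $-\frac32$ all states of momentum 0 have weight at least $\frac{26}{16}+\frac38-1=1$, so that $C$ is zero there.

Let $P=c_{-1}\psi^x_{-1}e^{-\phi}$ and $w=\xi_{-1}\psi^x_{-1}e^{-\phi}$. Then $XP=-Qc_{-1}w$, and therefore
\[ b_0XP=Qw-D(c_{-1}w)=(\gamma_{-1}\tau^M)_0w-(\gamma_{-1}\gamma_{-1}b)_0w \]
by Proposition \ref{std}. The fields of $\gamma$ and $\gamma_{-1}\gamma$ have no pole on $e^{\chi-\phi}$, and the constant term of $\gamma(z)e^{\chi-\phi}$ is $\pm1$. So the second term vanishes and the first is $\pm\tau^M_0\psi^x=\pm J^x$.
\end{pf}

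Now let $k\neq0$. We label $x_\pm$ so that $(x_+,k)\neq0$. The operator
\[ Y=\{P^{x_+},\,\cdot\,\}=\pm(\psi^+_{-1}e^{-\phi})_0 \]
satisfies $XY=YX=(x_+,k)$ on $\cH(k)$ by the proposition. So $X$ is bijective on $\cH(k)$, with inverse proportional to $Y$.

Let $p=-1$ or $-\frac12$. For $p=-1$ let $s$ be the vacuum of the fermions $\psi^\pm$ and put $M=F^{odd}$. For $p=-\frac12$ let $s$ be their Ramond ground state killed by $\psi^-[0]$, and let $M$ be the one of $R^\pm$ for which the following vectors survive the GSO projection. We define
\[ \iota:M\to V_S,\qquad \iota(w)=w\otimes s\otimes e^k\otimes c_{-1}e^{p\phi}. \]
In both cases $\iota(w)$ has weight 0 exactly when $w$ has weight $\frac12(1-k^2)$. Let $T(k)$ be the subspace of $M$ of this weight. We also need the operator
\[ Z=\sum_{m>0}\frac1m\big(J^+_{-m}J^-_m-J^-_{-m}J^+_m\big)+(\psi^+_{-1}\psi^-)_0 . \]
It gives degree $\pm1$ to the modes $J^\pm_m$ with $m\neq0$ and to all modes of $\psi^\pm$. On $\iota(M)$ it is $0$ for $p=-1$ and $-\frac12$ for $p=-\frac12$.

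\begin{thm}\label{noghost}
Let $k\neq0$ and $p=-1$ or $-\frac12$. Then $\cH(k)_{p,n}=0$ for $n\neq1$. For each $w\in T(k)$ there is a cocycle of the form $\iota(w)$ plus terms of higher $Z$-degree. Its class depends only on $w$, and this defines an isomorphism $T(k)\cong\cH(k)_{p,1}$ which commutes with $\Gamma$ and $\ft$.
\end{thm}
\begin{pf}
The operator $Q$ has components of $Z$-degree $-1$, $0$ and $1$. The lowest one comes from the zero mode of $J^+$ and is
\[ d=(x_+,k)\Big(\sum_{m\neq0}c[-m]J^-_m+\sum_r\gamma[-r]\psi^-[r]\Big). \]
We compute its cohomology on $\ker b_1$ before imposing the GSO projection and $L_0=0$. Both conditions commute with $d$. The complex is the tensor product of the internal sector, on which $d$ is zero, with the polynomial superalgebras in the pairs
\[ (J^+_{-m},c[-m]),\quad(J^-_{-m},b[-m]),\quad(\psi^+[-r],\gamma[-r]),\quad(\psi^-[-r],\beta[-r]) \]
for $m,r>0$. In each pair one variable is even and one is odd, and $d$ is a nonzero multiple of one variable times the derivative in the other. So only the constants survive. For $p=-\frac12$ there is one more factor $\C[\gamma[0]]\otimes(\C s\oplus\C\psi^+[0]s)$ with differential $\gamma[0]\psi^-[0]$. Its cohomology is $\C s$.

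Hence the cohomology of $d$ on $C(k)_p$ is $\iota(T(k))$. It lies in ghost number 1 and in a single $Z$-degree. Filter $C(k)_p$ by the sum of $Z$ and the ghost number. The filtration is preserved by $Q$, is finite in each ghost number and has $d$ as its graded differential. The spectral sequence degenerates, which gives the assertions. All maps commute with $\Gamma$ and with $J^x_0$ for $x\in\ft$.
\end{pf}

\subsection{Properties of the Lie superalgebra of physical states}

We have seen that $X$ maps $\bigoplus_k\cH(k)_{-\frac32,1}$ bijectively onto $\tilde G_1$. So we can define an even $\Gamma$-invariant form on $\tilde G$ by
\[ \la u,v\ra=(u,v)_C\ \text{ on }\tilde G_0,\qquad \la u,v\ra=(X^{-1}u,v)_C\ \text{ on }\tilde G_1 . \]

\begin{prop}\label{form}
The form $\la\,,\,\ra$ is nondegenerate and satisfies $\la u,v\ra\sim\la v,u\ra$ and $\la[u,v],w\ra\sim\la u,[v,w]\ra$. There is a constant $\kappa\neq0$ such that $\la P^x,P^y\ra=\kappa(x,y)$.
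\end{prop}
\begin{pf}
The first two properties follow from those of $(\,,\,)_C$ and the self-adjointness of $X$. By (\ref{br}) and (\ref{b1}) we have $\la[u,v],w\ra\sim(X(u\cdot v),w)$ if all three elements are even, and $\la[u,v],w\ra\sim(u\cdot v,w)$ if exactly two are odd. By Lemma \ref{prod} and $X^*=X$ both expressions are symmetric in $u,v,w$ up to sign. This gives the third property. The last statement holds because the zero modes of the currents $\psi^x_{-1}\psi^y$ are skew-adjoint and commute with $c_{-2}$, so that the form on the $P^x$ is invariant under $so(26)$.
\end{pf}

\begin{prop}\label{pos}
Let $u\neq0$ be an even or odd element of $\tilde G$ of momentum $k\neq0$, or let $u=P^x$ with $0\neq x\in\fa$. Then $\la\theta u,u\ra\neq0$.
\end{prop}
\begin{pf}
In the second case $\la\theta u,u\ra=-\kappa(\bar x,x)\neq0$. So let $k\neq0$. Put $e=0$ in the even case and $e=1$ in the odd case. We define a sesquilinear form on all of $M$ by
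\[ S(w,w')=(c_{-2}Y^e\theta\iota(w),\iota(w')). \]
The operator $Z$ is skew-adjoint by (\ref{adj}) and commutes with $\theta$ and $c_{-2}$, and $Y$ raises the $Z$-degree by one. Let $u,u'$ be the cocycles belonging to $w,w'\in T(k)$ by Theorem \ref{noghost}. Then $Y^e\theta u$ has $Z$-degrees at least $e/2$ and $u'$ has $Z$-degrees at least $-e/2$. So only the leading terms are paired. It follows that $\la\theta u,u'\ra$ is a fixed nonzero multiple of $S(w,w')$. In particular $S\neq0$ if $T(k)\neq0$.

The currents $K=\psi^a_{-1}\psi^b$ with $a\neq b$ are primary of weight 1 and are fixed by $\theta$. Their modes commute with $\iota$, $Y$ and $c_{-2}$. Hence $S(K_mw,w')=-S(w,K_{-m}w')$. The positive definite Hermitian form of $M$ satisfies the same identity. For both forms the eigenspaces of $L_0$ are orthogonal, and these eigenspaces are finite dimensional. Since $M$ is irreducible under the $K_m$, Schur's lemma shows that $S$ is a multiple of the Hermitian form. This proves the proposition.
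\end{pf}

\subsection{The main theorems}\label{main}

We define $G=\tilde G^\Gamma$. Taking invariants of a finite group is exact. So $G$ is the BRST cohomology in the canonical pictures of the string with internal part $F^\Gamma$. It is graded by $\Lambda=II_{1,1}\oplus L'$. We write the elements of $\Lambda$ as $\al=(m,n,\mu)$, so that $\al^2=\mu^2-2mn$. We call $\al$ positive if $m,n\geq0$ and $(m,n)\neq0$, or if $m=n=0$ and $\mu$ is a positive root of $\g$. Then the product expansion of $\Psi_\g$ is
\begin{equation}\label{psi}
\Psi_\g=e^\rho\prod_{\al>0}(1-e^{-\al})^{f(mn,\mu)},\qquad \rho=\Big(-\frac1N,-\frac1N,\rho_\g\Big).
\end{equation}

\begin{thm}\label{mt}
Let $\g$ be a semisimple Lie algebra whose dimension divides 24. The Lie superalgebra $G$ of physical states has the following properties.
\begin{enumerate}
\item $G$ is a generalized Kac-Moody superalgebra with Cartan subalgebra $\Lambda\otimes\C$.
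\item For $\al=(m,n,\mu)\neq0$ the even and the odd part of $G(\al)$ have dimensions $f_0(mn,\mu)$ and $f_1(mn,\mu)$. All real roots are even.
\item The superdenominator of $G$ is the automorphic product $\Psi_\g$.
\end{enumerate}
In particular the hyperbolizations of $A_{1,16}$, $A_{1,8}^2$, $A_{1,4}^4$ and $A_{2,9}$ are realized by BRST cohomology.
\end{thm}
\begin{pf}
By Proposition \ref{zero} the part of $G$ of momentum zero consists of the $P^x$ with $x\in\fp\oplus\g$, and $[P^x,v]=J^x_0v$. Hence $G(0)$ is the even space $H=\fp\oplus(\ft\otimes\C)$, and it acts on $G(\al)$ through $\al$. The dimensions in 2 follow from this for $k=0$ and from Theorem \ref{noghost} for $k\neq0$, since $\frac12(1-k^2)=mn+\frac12$. Lemma \ref{bound} with $h=mn+\frac12$ gives $\al^2\leq1$ for even roots and $\al^2\leq0$ for odd roots. So the first two conditions of Theorem \ref{crit} hold.

The form $\kappa^{-1}\la\,,\,\ra$ is invariant under $\Gamma$ and $H$. So it pairs $G(\al)$ nondegenerately with $G(-\al)$, and the third condition holds by Proposition \ref{form}. The map $\theta$ commutes with $\Gamma$, and $\theta J^x=-J^x$ for real $x\in H$ shows that $\theta G(\al)=G(-\al)$. The fourth condition now follows from Proposition \ref{pos}.

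Choose a regular dominant $z\in\ft$ with $|z|<1$ and define $h_0$ by $(h_0,\al)=m+n+(z,\mu)$. Then $h_0^2=z^2-2<0$. A root with $(m,n)\neq0$ satisfies $mn\geq0$ and $\mu^2\leq2mn+1\leq(m+n)^2$. So $h_0$ is orthogonal to no root and defines the same positive roots as in (\ref{psi}). Theorem \ref{crit} gives 1. By Theorem \ref{char} the supermultiplicity of $\al$ is $f(mn,\mu)$, which gives 3.
\end{pf}

As an example take $\g=A_1$ and write $\mu$ as $l$ times the positive root. Here $\varphi_\g=\vartheta_1(3z)/\vartheta_1(z)$, and $\Psi_\g$ is the theta constant $\Delta_{1/2}$ of \cite{GN}. The nontrivial elements of $\Z_2^3$ have trace zero in both sectors. Counting the states of weight $\frac32$ and dividing by 8 gives
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
|l| & 0&1&2&3&4\\ \hline
f_0(1,l)&72&57&28&7&0\\
f_1(1,l)&70&56&28&8&1
\end{array} \]
The differences $2,1,0,-1,-1$ are the coefficients of $q$ in $\vartheta_1(3z)/\vartheta_1(z)$.

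A superdenominator determines only the supermultiplicities of the roots and so does not determine the algebra. We finally compare $G$ with the algebra that is obtained from $\Psi_\g$ by generators and relations. The vector $\lambda=-N\rho$ is a primitive positive vector of norm zero in $\Lambda$. Write $f(\al)$ for $f(mn,\mu)$. By \cite{SWW2}, Theorem 1.4, the product $\Psi_\g$ is the superdenominator of a generalized Kac-Moody superalgebra with the following roots. Its real roots are the $\al$ with $\al^2>0$ and $f(\al)\neq0$. Such a root is simple exactly when $(\rho,\al)=\al^2/2$. Its imaginary simple roots are among the $j\lambda$ with $j\geq1$, and these have supermultiplicities $f(j\lambda)$. Isotropic simple roots enter the superdenominator identity only through their supermultiplicities. So we may take $j\lambda$ with multiplicity $|f(j\lambda)|$, even or odd according to the sign of $f(j\lambda)$. We call the resulting algebra $G_{\min}$.

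\begin{thm}
$G_{\min}$ is a subalgebra of $G$ with the same Cartan subalgebra and the same real root spaces.
\end{thm}
\begin{pf}
The real roots of $G$ are even, so they are the $\al$ with $\al^2>0$ and $f(\al)\neq0$, and they have multiplicity $f(\al)$. Hence the two algebras have the same positive real roots and therefore the same real simple roots. These satisfy $(\rho,\al)>0$. An imaginary simple root of $G$ lies in the same closed half of the light cone as $\lambda$. So it satisfies $(\rho,\al)\geq0$, with equality only for multiples of $\lambda$. It follows that $j\lambda$ can only be a sum of simple roots that are multiples of $\lambda$. The generators belonging to such roots commute. Hence $G(j\lambda)$ is spanned by generators $e_i$.

At least $|f(j\lambda)|$ of them have the required parity, because $G(j\lambda)$ has superdimension $f(j\lambda)$. Choose this many for each $j$, together with the corresponding $f_i$ and the generators of the real simple roots. They define a homomorphism $G_{\min}\to G$ which is the identity on $H$ and is therefore injective.
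\end{pf}

The classification in \cite{SWW2} contains four further products, which belong to affine Lie superalgebras with factors $osp(1|2r)$. We do not realize these. They have odd real roots, whereas the proof of Lemma \ref{bound} excludes such roots for any unitary internal part of central charge 12. A construction of the present kind for them would have to give up unitarity.

\end{document}
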